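# Aligned shift equivalence is strong shift equivalence for proper or separable C\*-correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Eryüzlü Paulovicks proved that aligned, balanced and compatible shift equivalence coincide for regular full C\*-correspondences. They asked whether these relations imply strong shift equivalence. We show that the three relations coincide for all C\*-correspondences, and that they coincide with strong shift equivalence for all proper correspondences and for all separable ones. For regular full correspondences, the four relations agree at each fixed lag.

## 1. Introduction

All correspondences are nondegenerate, and *isomorphism* means unitary bimodule map. We write $EF$ for the interior tensor product and $X^n$ for tensor powers, and we suppress associators. An $A$–$B$ correspondence $E$ is:

- *injective* if its left action is faithful;
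- *proper* if its left action is by compact operators;
- *regular* if it is injective and proper;
- *full* if $\langle E,E\rangle$ has dense span in $B$;
- *separable* if $A$, $B$ and $E$ are separable.

Let $X$ and $Y$ be correspondences over $A$ and $B$ respectively. A *shift of lag* $m\ge1$ consists of correspondences ${}_AR_B$ and ${}_BS_A$ and isomorphisms
$$\varphi_R:XR\to RY,\qquad \varphi_S:YS\to SX,\qquad \psi_X:RS\to X^m,\qquad \psi_Y:SR\to Y^m .$$
Let $\varphi_R^{(n)}:X^nR\to RY^n$ be obtained by applying $\varphi_R$ $n$ times, and define $\varphi_S^{(n)}$ likewise. The shift is

- *aligned* if $(\psi_X\otimes1)(1\otimes\varphi_S)(\varphi_R\otimes1)=1\otimes\psi_X$ on $XRS$;
- *balanced* if $(\psi_X\otimes1)(1\otimes\varphi_S^{(m)})(\varphi_R^{(m)}\otimes1)=1\otimes\psi_X$ on $X^mRS$;
- *compatible* if $\varphi_R^{(m)}(\psi_X\otimes1)=1\otimes\psi_Y$ on $RSR$.

In each case the identity obtained by interchanging $(X,R)$ with $(Y,S)$ is also required. We call a shift *coherent* if it is both aligned and compatible.

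Following Muhly, Pask and Tomforde [MPT], $X$ and $Y$ are *strong shift equivalent with lag* $m$ if there are correspondences $P_k,Q_k$, with arbitrary intermediate coefficient algebras, such that
$$X\cong P_1Q_1,\qquad Q_kP_k\cong P_{k+1}Q_{k+1}\quad(1\le k<m),\qquad Q_mP_m\cong Y. \tag{1}$$

### Previous results

For finite essential matrices, with path bijections in place of unitaries, Carlsen, Dor-On and Eilers [CDE] proved that compatible shift equivalence is strong shift equivalence. Bilich, Dor-On and Ruiz [BDR] proved the same for the aligned and balanced relations. They also showed that plain shift equivalence of regular full correspondences does not imply strong shift equivalence. Bilich and Dor-On [BD] proved that finite essential matrices are strong shift equivalent exactly when their Leavitt path algebras are graded Morita equivalent.

For general coefficient algebras, the best result is due to Li and Eryüzlü Paulovicks [LE, Theorem 4.1]: *for regular full $X$ and $Y$, aligned, balanced and compatible shift equivalence coincide.* Their passage from compatible to aligned doubles the lag. That strong shift equivalence implies aligned shift equivalence goes back to [E]. The converse is left open in [LE, Remark 4.8], even for regular full correspondences.

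### New results

**Theorem A.** *Aligned, balanced and compatible shift equivalence coincide for arbitrary C\*-correspondences. If one of them holds with lag $m$, then there is a coherent shift of lag $8m$.*

**Theorem B.** *Suppose that $X$ and $Y$ are both proper or both separable. Then each of these three relations is equivalent to strong shift equivalence. Moreover, all $P_k,Q_k$ in (1) can be chosen to have whichever of the properties injective, proper, full and separable are shared by $X$ and $Y$.*

**Theorem C.** *Let $X$ and $Y$ be injective and full, and fix $m\ge1$. Then aligned, balanced and compatible shift equivalence with lag $m$ are equivalent. If $X$ and $Y$ are also both proper or both separable, these conditions are equivalent to strong shift equivalence with the same lag $m$.*

Theorem A removes both hypotheses from the theorem of [LE], and Theorem B answers the question posed there for proper and for separable correspondences. Under the hypotheses of [LE], Theorem C identifies all four relations with no loss of lag. We do not decide whether aligned implies strong shift equivalence when $X$ and $Y$ are neither both proper nor both separable.

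### Method

We encode a coherent shift as a product system on the two boundary lines of a strip in $\mathbb Z^2$, and we fill in the strip one line at a time. Each new coefficient algebra lies in a kind of intersection of two operator algebras. This is close in spirit to the interlacing intersections of finite-dimensional algebras in [BD] and to Williams' decomposition of conjugacies [W]. Without properness, a suitable subalgebra is supplied by an Egorov-type lemma.

## 2. Preliminaries

Square brackets denote closed linear span. *Strong* convergence of operators means pointwise norm convergence. We use the following standard facts (see [L]).

- If $F$ is injective, then $T\mapsto T\otimes1_F$ is isometric on $\mathcal L(E)$. If $F$ is proper, then $\mathcal K(E)\otimes1_F\subseteq\mathcal K(EF)$.
- If $E$ is full and $u,v:F\to F'$ are isomorphisms with $1_E\otimes u=1_E\otimes v$, then $u=v$.
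- Injectivity, properness, fullness and separability pass to tensor products. If $EF$ is injective, so is $E$. If $EF$ is full, so is $F$.
- If $(t_\lambda)$ is bounded and tends strongly to $0$, and $c$ is compact, then $\|t_\lambda c\|\to0$.

**Lemma 2.1.** *Consider a shift of lag $m$ between $X$ and $Y$.*

1. *If $X,Y$ are injective (respectively full), so are $R,S$.*
2. *If $X,Y$ are proper, so are $RY^m$ and $SX^m$. If $X,Y$ are regular, so are $R,S$.*
3. *If $X,Y$ are separable, the shift restricts to a shift on separable subcorrespondences of $R$ and $S$. Restriction preserves being aligned, balanced or compatible.*

*Proof.* Part 1 follows from $RS\cong X^m$ and $SR\cong Y^m$.

For part 2, let $a\in A$ and let $(e_\lambda)$ be an approximate unit of $\mathcal K(R)$. Since $a$ acts compactly on $RS\cong X^m$, we have $\|(e_\lambda a-a)\otimes1_S\|\to0$. If $S$ is injective, it follows that $a$ acts compactly on $R$. In general, tensor with $1_R$ and use $SR\cong Y^m$. This exhibits $a\otimes 1_{Y^m}$ as the norm limit of the compact operators $e_\lambda a\otimes1_{Y^m}$. The argument for $S$ is symmetric.

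For part 3, note that every vector of a tensor product lies in the closed span of countably many elementary tensors. We can therefore choose increasing sequences of separable closed sub-bimodules $R_n\subseteq R$ and $S_n\subseteq S$ such that $\psi_X(R_0S_0)=X^m$, $\psi_Y(S_0R_0)=Y^m$, and
$$\varphi_R(XR_n)\subseteq R_{n+1}Y,\qquad \varphi_R^{-1}(R_nY)\subseteq XR_{n+1},$$
with the analogous inclusions for $S_n$. Take the closures of the two unions. ∎

An *intertwiner* from $X$ to $Y$ is a correspondence $R$ together with an isomorphism $\varphi_R:XR\to RY$. Products of intertwiners are intertwiners, with $\varphi_{RS}=(1\otimes\varphi_S)(\varphi_R\otimes1)$. Maps acting on disjoint tensor factors commute, so
$$\varphi_{RS}^{(n)}=(1\otimes\varphi_S^{(n)})(\varphi_R^{(n)}\otimes1).$$
By the definition of the iterates,
$$\varphi_R^{(n+1)}=(\varphi_R^{(n)}\otimes1)(1\otimes\varphi_R)=(\varphi_R\otimes1)(1\otimes\varphi_R^{(n)}).\tag{2}$$

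An isomorphism $\theta:R\to R'$ is *equivariant* if $(\theta\otimes1)\varphi_R=\varphi_{R'}(1\otimes\theta)$. The same identity then holds for all iterates. We write $R\simeq R'$ if such a $\theta$ exists. Equivariant isomorphisms are closed under composition, inversion and tensor products.

We regard $X^n$ as an intertwiner from $X$ to $X$ by means of the identity map of $X^{n+1}$. Then (2) says that $\varphi_R^{(n)}$ is equivariant, so
$$X^nR\simeq RY^n.\tag{3}$$
A shift is aligned exactly when $\psi_X$ and $\psi_Y$ are equivariant. In particular, **aligned shifts are balanced**.

For any shift of lag $m$, put
$$\alpha=(1\otimes\psi_Y^{-1})\varphi_R^{(m)}(\psi_X\otimes1)\in\operatorname{Aut}(RSR),\qquad
\rho_X=(\psi_X\otimes1)\varphi_{RS}(1\otimes\psi_X^{-1})\in\operatorname{Aut}(X^{m+1}).$$
Define $\beta\in\operatorname{Aut}(SRS)$ and $\rho_Y\in\operatorname{Aut}(Y^{m+1})$ symmetrically. The shift is compatible exactly when $\alpha=1$ and $\beta=1$. It is balanced exactly when
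$$\alpha\otimes1_S=1_R\otimes\beta^{-1},\qquad \beta\otimes1_R=1_S\otimes\alpha^{-1}.\tag{4}$$
In particular, **compatible shifts are balanced**.

Suppose the shift is balanced. Then (4) gives
$$\alpha\otimes1_{SR}=1_{RS}\otimes\alpha,\qquad \beta\otimes1_{RS}=1_{SR}\otimes\beta.\tag{5}$$
The intertwiner $U_X=(X^m,\rho_X)$ satisfies $U_X\simeq RS$ and $\varphi_{U_X}^{(m)}=1$. Applying (2) to $U_X$, and to its counterpart $U_Y=(Y^m,\rho_Y)$, gives
$$\rho_X\otimes1_{X^m}=1_{X^m}\otimes\rho_X,\qquad \rho_Y\otimes1_{Y^m}=1_{Y^m}\otimes\rho_Y.\tag{6}$$
For compatible shifts, (6) is [LE, Lemma 4.6].

## 3. From balanced shifts to coherent shifts

The twist by $\rho_X^{-1}$ below comes from [LE, Proposition 4.7]. The second step imitates the usual improvement of an equivalence of categories to an adjoint equivalence.

**Proposition 3.1.** *A balanced shift of lag $m$ yields a coherent shift of lag $8m$ whose two correspondences are tensor products of copies of $RY^m$ and $SX^{2m}$.*

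*Proof.* **Step 1: an aligned shift of lag $4m$.** Put $U_X'=(X^m,\rho_X^{-1})$ and $U_Y'=(Y^m,\rho_Y^{-1})$. By (6), $U_XU_X'\simeq X^{2m}$ and $U_Y'U_Y\simeq Y^{2m}$. Hence $S_1=SU_X'$ and $S_2=U_Y'S$ satisfy
$$RS_1\simeq X^{2m},\qquad S_2R\simeq Y^{2m}.$$
Using (3), we obtain
$$S_1X^{2m}\simeq Y^{2m}S_1\simeq S_2RS_1\simeq S_2X^{2m}.$$
Consequently
$$(RY^m)(S_1X^m)\simeq RS_1X^{2m}\simeq X^{4m}$$
and
$$(S_1X^m)(RY^m)\simeq S_1X^{2m}R\simeq S_2X^{2m}R\simeq S_2RY^{2m}\simeq Y^{4m}.$$
This is an aligned shift of lag $4m$, with underlying correspondences $RY^m$ and $SX^{2m}$.

**Step 2: an aligned shift of lag $n$ yields a coherent shift of lag $2n$.** Denote the data of the aligned shift again by $R,S,\psi_X,\psi_Y,\alpha,\beta$. The map $\alpha$ is equivariant, being a composite of equivariant maps. By (4),
$$\gamma:=1_S\otimes\alpha^2=\beta^{-2}\otimes1_R\in\operatorname{Aut}(SRSR).$$
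Take the intertwiners $R$ and $S'=SRS$, with
$$\psi_X'=\psi_X\otimes\psi_X,\qquad \psi_Y'=(\psi_Y\otimes\psi_Y)\gamma .$$
Both maps are equivariant, so this shift of lag $2n$ is aligned.

Identify the intertwiners $X^n$ and $Y^n$ with $RS$ and $SR$ through $\psi_X$ and $\psi_Y$. By (5),
$$\varphi_R^{(2n)}=(\alpha\otimes1_{SR})(1_{RS}\otimes\alpha)=1_R\otimes\gamma,$$
$$\varphi_{S'}^{(2n)}=\varphi_S^{(2n)}\otimes1_{RS}=\beta^2\otimes1_{RSRS}=\gamma^{-1}\otimes1_{S'}.$$
These are the two compatibility identities for the new shift. ∎

**Lemma 3.2.** *Let ${}_AE_B$ be full, and let ${}_BF_A$ be such that $FE$ is injective. If $u\in\operatorname{Aut}(E)$ satisfies $u\otimes1_{FE}=1_{EF}\otimes u$, then $u$ is right multiplication by a central unitary multiplier of $B$.*

*Proof.* For $T\in\mathcal L(E)$, the operator $T\otimes1_{FE}$ commutes with $1_{EF}\otimes u=u\otimes1_{FE}$. Injectivity gives $Tu=uT$. Thus $u$ is an automorphism of the $\mathcal K(E)$–$B$ imprimitivity bimodule $E$.

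Let $E^*$ be the dual bimodule. Then $1_{E^*}\otimes u$ is a bimodule automorphism of $E^*E\cong B$, so it is multiplication by a central unitary multiplier. Tensoring on the left with $E$ gives the claim. ∎

**Proposition 3.3.** *If $X$ and $Y$ are injective and full, then every balanced shift becomes coherent after $\varphi_S$ and $\psi_Y$ are multiplied by suitable central unitary multipliers.*

*Proof.* By Lemma 2.1, $R$ and $S$ are injective and full. Applying (6) twice shows that Lemma 3.2 applies to $\rho_X$, with $E=X^{m+1}$ and $F=X^{m-1}$. Applying (5) twice shows that it applies to $\alpha$, with $E=RSR$ and $F=S$. So $\rho_X$ and $\alpha$ are right multiplication by central unitary multipliers $z$ of $A$ and $\zeta$ of $B$, respectively.

Replace $\varphi_S$ by $\varphi_S(\cdot)z^*$ and $\psi_Y$ by $\psi_Y(\cdot)\zeta$. The definition of $\rho_X$ does not involve $\psi_Y$, and that of $\alpha$ does not involve $\varphi_S$. Hence the new shift has $\rho_X=1$ and $\alpha=1$.

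Now $\psi_X$ is equivariant, and therefore so is $1_R\otimes\psi_Y=\varphi_R^{(m)}(\psi_X\otimes1_R)$. Written out, this says
$$\big(1_R\otimes(\psi_Y\otimes1_Y)\varphi_{SR}\big)(\varphi_R\otimes1_{SR})=(1_R\otimes1_Y\otimes\psi_Y)(\varphi_R\otimes1_{SR}).$$
Cancel $\varphi_R\otimes1_{SR}$, and then cancel $1_R$ by fullness. This shows that $\psi_Y$ is equivariant. So the new shift is aligned, hence balanced. Finally (4) gives $1_R\otimes\beta=1$, and thus $\beta=1$. ∎

## 4. Periodic systems

Order $\mathbb Z^2$ coordinatewise. Put $\tau=(1,1)$ and $\Lambda_k=\{(n,n+k):n\in\mathbb Z\}$. Let $\Sigma$ be a union of such lines.

A *periodic system* $H$ on $\Sigma$ consists of C\*-algebras $A_p$ for $p\in\Sigma$, $A_p$–$A_q$ correspondences $H(p,q)$ for $p\le q$, and associative multiplication isomorphisms
$$H(p,q)H(q,r)\to H(p,r),\qquad \xi\otimes\eta\mapsto\xi\eta .$$
We require that $H(p,p)=A_p$, that multiplication by $H(p,p)$ is the module action, and that all data are invariant under translation by $\tau$.

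For $\Lambda_k\subseteq\Sigma$, write $H_k=H(p,p+\tau)$, where $p\in\Lambda_k$. We call $H$ injective, proper, full or separable if every $H(p,q)$ has that property.

We construct systems by a version of Newman's diamond lemma [N]. Take a directed graph on $\Sigma$ whose edges increase the order, with vertices labelled by C\*-algebras and edges labelled by correspondences. A path stands for the tensor product of its labels. A *rule* replaces a specified path of length two by another path with the same endpoints, and it comes with an isomorphism between the two tensor products. Distinct rules have distinct left sides. All these data are assumed $\tau$-invariant.

**Lemma 4.1.** *Suppose that:*

1. *there is no infinite sequence of reductions by the rules;*
2. *for each $p\le q$ there is exactly one irreducible path from $p$ to $q$;*
3. *whenever two rules apply to a path of length three, the two reductions can be continued to a common path so that the composite isomorphisms agree.*

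*Then the tensor products along the irreducible paths form a periodic system.*

*Proof.* We show by well-founded induction that all complete reductions of a path $w$ induce the same isomorphism. Let two of them begin with $w\to w'$ and $w\to w''$. These first steps are equal, or act on disjoint factors, or overlap as in condition 3. In each case they can be continued to a common path with equal composite isomorphisms. The induction hypothesis for $w'$ and $w''$ proves the claim.

Define multiplication by concatenating and reducing completely. Both bracketings of a triple product are complete reductions of the same path, so multiplication is associative. ∎

For fixed $m\ge1$, write $a_n=(n,n)\in\Lambda_0$ and $b_n=(n,n+m)\in\Lambda_m$.

**Proposition 4.2.** *There is a coherent shift of lag $m$ between $X$ and $Y$ if and only if there is a periodic system $H$ on $\Lambda_0\cup\Lambda_m$ with $H_0\cong X$ and $H_m\cong Y$. Given the shift, the correspondences $H(p,q)$ can be taken to be $X^k$, $Y^k$, $RY^k$ and $SX^k$ for $k\ge0$.*

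*Proof.* Given a coherent shift, use the edges
$$a_n\xrightarrow{X}a_{n+1},\qquad b_n\xrightarrow{Y}b_{n+1},\qquad a_n\xrightarrow{R}b_n,\qquad b_n\xrightarrow{S}a_{n+m},$$
and the rules $XR\to RY$, $YS\to SX$, $RS\to X^m$ and $SR\to Y^m$ given by the shift.

The last two rules decrease the number of letters $R,S$. The first two preserve that number, and they decrease the number of pairs in which a letter $X$ or $Y$ precedes a letter $R$ or $S$. So reduction terminates.

The irreducible words are $X^k$, $Y^k$, $RY^k$ and $SX^k$, and there is exactly one for each pair $p\le q$. The overlaps are $XRS$, $YSR$, $RSR$ and $SRS$. The aligned identities resolve the first two, and the compatible identities resolve the last two. Thus Lemma 4.1 applies.

Conversely, given $H$, put $R=H(a_0,b_0)$ and $S=H(b_0,a_m)$. Multiplication gives isomorphisms
$$\varphi_R:XR\to H(a_0,b_1)\to RY,\qquad \psi_X:RS\to H(a_0,a_m)\to X^m,$$
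and likewise $\varphi_S$ and $\psi_Y$. By associativity, each side of an aligned or compatible identity commutes with the multiplication isomorphisms onto the relevant $H(p,q)$. Hence the two sides agree. ∎

**Proposition 4.3.** *A strong shift equivalence of lag $m$ yields a coherent shift of lag $m$.*

*Proof.* Work on $\Lambda_0\cup\dots\cup\Lambda_m$. Label the upward unit edges from $\Lambda_{k-1}$ to $\Lambda_k$ by $P_k$, and the rightward unit edges from $\Lambda_k$ to $\Lambda_{k-1}$ by $Q_k$. Use the rules $Q_kP_k\to P_{k+1}Q_{k+1}$ for $1\le k<m$.

Each rule moves an upward step earlier, so reduction terminates. There are no overlaps. The only irreducible path from $p$ to $q$ is the one that goes up whenever it is neither on $\Lambda_m$ nor at the height of $q$.

Lemma 4.1 gives a system with $H_0=P_1Q_1$ and $H_m=Q_mP_m$. Restrict it to $\Lambda_0\cup\Lambda_m$ and apply Proposition 4.2. ∎

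## 5. An Egorov-type lemma

This lemma is needed only for correspondences that are not proper. It is a Hilbert module analogue of the noncommutative Egorov theorem for von Neumann algebras.

**Lemma 5.1.** *Let $V$ be a separable Hilbert module. Let $M\subseteq\mathcal L(V)$ be a unital C\*-subalgebra that is closed under strong limits of bounded self-adjoint sequences, and let $G\subseteq M$ be a separable unital C\*-subalgebra. For each $i\ge1$, let $(h_{i,n})_n$ be a bounded sequence in $M_+$ tending strongly to $0$.*

*Then there are a separable C\*-subalgebra $C\subseteq M$ and indices $n_1<n_2<\cdots$ such that $[CV]=V$, $GC\subseteq C$, and*
$$\lim_k\|c^*h_{i,n_k}c\|=0\qquad(c\in C,\ i\ge1).$$

*Proof.* We may assume $\|h_{i,n}\|\le1$. Choose a dense sequence $(g_j)$ in the unit ball of $G$ and a dense sequence $(v_r)$ in $V$. The positive operators
$$h_n=\sum_{i,j\ge1}2^{-i-j}g_j^*h_{i,n}g_j\in M$$
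tend strongly to $0$.

We choose the $n_k$ recursively. Write
$$f_{l,k}=\Big(1+\sum_{s=l}^k s\,h_{n_s}\Big)^{-1}\quad(1\le l\le k),\qquad f_{l,l-1}=1 .$$
Given $n_1,\dots,n_{k-1}$, choose a larger index $n_k$ such that
$$k\,\|h_{n_k}f_{l,k-1}v_r\|\le2^{-k}\qquad(l,r\le k).$$
The resolvent identity gives $f_{l,k-1}-f_{l,k}=k\,f_{l,k}h_{n_k}f_{l,k-1}$. Hence $\|(f_{l,k-1}-f_{l,k})v_r\|\le2^{-k}$ for $l,r\le k$.

It follows that, as $k\to\infty$, the operators $f_{l,k}$ converge strongly to a positive contraction $f_l\in M$. Moreover $\|f_lv_r-v_r\|\le2^{1-l}$ for $l\ge r$, so $f_l\to1$ strongly.

For $l\le s\le k$ we have $s\,f_{l,k}h_{n_s}f_{l,k}\le f_{l,k}\le1$, so $\|h_{n_s}^{1/2}f_{l,k}\|^2\le1/s$. This bound passes to the strong limit in $k$. Therefore
$$\|h_{i,n_s}^{1/2}\,g_jf_l\|^2\le2^{i+j}/s\qquad(s\ge l).$$
Thus the closed right ideal
$$N=\{c\in M:\ \lim_s\|h_{i,n_s}^{1/2}c\|=0\text{ for all }i\}$$
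contains the self-adjoint set $\bigcup_lGf_lG$. Let $C$ be the C\*-algebra generated by this set. Then $C$ is separable, $C\subseteq N$, and $GC\subseteq C$. Since $f_l\in C$ and $f_l\to1$ strongly, $[CV]=V$. ∎

## 6. Inserting a line

**Theorem 6.1.** *Let $m\ge2$, and let $H$ be a periodic system on $\Sigma=\Lambda_0\cup\Lambda_m$ that is proper or separable. Then there are a periodic system $J$ on $\Sigma'=\Sigma\cup\Lambda_1$ and imprimitivity bimodules $E,E'$ such that*
$$J_0\cong EH_0E^*,\qquad J_m\cong E'H_mE'^* .$$
*The system $J$ has each of the properties injective, proper, full and separable that $H$ has. If $H$ is separable, so are $E$ and $E'$.*

*Proof.* Let $A$ and $B$ be the coefficient algebras on $\Lambda_0$ and $\Lambda_m$, and put $D=A\oplus B$. The letters $z,z'$ always denote points of $\Sigma$.

### Step 1: modules

For $p=(i,j)\in\Sigma'$, the largest points of $\Lambda_0$ and $\Lambda_m$ below $p$ are
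$$a(p)=a_i,\qquad b(p)=b_{j-m}.$$
A point of $\Sigma$ lies above $p$ exactly when it lies above $a_j$ or above $b_i$.

For $p\le q$ in $\Sigma'$ and $z\ge p$, put
$$W(p,q)=H(a(p),a(q))\oplus H(b(p),b(q)),\qquad F_p(z)=H(a(p),z)\oplus H(b(p),z).$$
Here $W(p,q)$ is a $D$–$D$ correspondence with $W(p,p)=D$, and $F_p(z)$ is a $D$–$A_z$ correspondence. Multiplication in $H$ gives mutually associative isomorphisms
$$W(p,q)W(q,r)\cong W(p,r),\qquad W(p,q)F_q(z)\cong F_p(z),\qquad F_p(z)H(z,z')\cong F_p(z').\tag{7}$$

### Step 2: families of operators

Let $p,q\le r$ in $\Sigma'$. An *$r$-family* from $F_q$ to $F_p$ is a collection $T=(T_z)_{z\ge r}$ of operators $T_z\in\mathcal L(F_q(z),F_p(z))$ such that, under (7),
$$T_{z'}=T_z\otimes1_{H(z,z')}\qquad(r\le z\le z').$$
Sums, products and adjoints are taken pointwise. If $r=(i,j)$, then
$$\|T\|:=\sup_z\|T_z\|=\max(\|T_{a_j}\|,\|T_{b_i}\|).\tag{8}$$
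An $r$-family restricts contractively to an $r'$-family for $r'\ge r$. We leave such restrictions implicit in products. Strong convergence of families means strong convergence at each $z$.

Let $M_q$ be the unital C\*-algebra of $q$-families from $F_q$ to $F_q$.

Each $w\in W(p,q)$ defines a $q$-family $\ell(w)$ from $F_q$ to $F_p$ by $\ell(w)_zf=wf$. These creation operators satisfy
$$\ell(v)^*\ell(w)=\ell(\langle v,w\rangle),\qquad \ell(v)\ell(w)=\ell(vw)$$
whenever the expressions make sense. Put $\mathcal W(p,q)=\ell(W(p,q))$, so that $\mathcal W(q,q)=\ell(D)\subseteq M_q$.

The C\*-algebra $[\mathcal W(p,q)\mathcal W(p,q)^*]$ acts on $F_p(z)\cong W(p,q)F_q(z)$ as $\mathcal K(W(p,q))\otimes1$. So its approximate units tend strongly to $1$.

### Step 3: coefficient algebras

We construct C\*-subalgebras $C_p\subseteq M_p$, invariant under translation by $\tau$, such that:

- **(a)** $C_p$ acts nondegenerately on $F_p(z)$ for all $z\ge p$;
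- **(b)** $[\ell(D)C_p]=C_p$;
- **(c)** $[C_p\,\mathcal W(p,q)\,C_q]=[\mathcal W(p,q)\,C_q]$ for all $p\le q$ in $\Sigma'$.

*Points of $\Sigma$.* For $q\in\Sigma$, put $E_q=F_q(q)$. This Hilbert $A_q$-module is full, since it has $H(q,q)=A_q$ as a summand. By associativity, evaluation at $z=q$ identifies the $q$-families from $F_q$ to $F_p$ with $\mathcal L(E_q,F_p(q))$.

Put $C_q=\mathcal K(E_q)$. Then (a) and (b) hold at $q$. On rank-one operators we have $\ell(w)\theta_{f,g}=\theta_{wf,g}$, so
$$[\mathcal W(p,q)C_q]=\mathcal K(E_q,F_p(q))\qquad(p\in\Sigma',\ q\in\Sigma,\ p\le q).\tag{9}$$
Hence, when $q\in\Sigma$, condition (c) for $(p,q)$ follows from (a) at $p$.

*Points of $\Lambda_1$.* It suffices to treat $q=(0,1)$ and translate. Let $G\subseteq M_q$ be the unital C\*-algebra generated by $\ell(D)$ and the two sets
$$\mathcal W(r,q)^*\,C_r\,\mathcal W(r,q),\qquad r\in\{a(q),b(q)\}.$$
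Choose an approximate unit $(d_\lambda)$ of $D$. For each of these two points $r$, choose approximate units $(k_\lambda)$ of $C_r$ and $(e_\lambda)$ of $[\mathcal W(r,q)\mathcal W(r,q)^*]$. Consider the nets
$$1-\ell(d_\lambda),\qquad (1-k_\lambda)\ell(w),\qquad (1-e_\lambda)\,k\,\ell(w)\qquad\big(w\in W(r,q),\ k\in C_r\big).\tag{10}$$
Each is a bounded net of $q$-families with domain $F_q$, and each tends strongly to $0$.

**Claim.** *There is a C\*-subalgebra $C_q\subseteq M_q$ that satisfies (a) and $GC_q\subseteq C_q$, and such that $\inf_\lambda\|t_\lambda c\|=0$ for every $c\in C_q$ and every net $(t_\lambda)$ in (10).*

If $H$ is proper, let $C_q$ consist of the families $T\in M_q$ with every $T_z$ compact. This is a closed ideal of $M_q$. It contains $\ell(D)$, so (a) holds. Compactness and (8) give $\|t_\lambda c\|\to0$. If $H$ is also separable, then $C_q$ is separable by (8).

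Otherwise $H$ is separable. Then $G$ is separable, and the approximate units can be taken to be sequences. By (8), $M_q$ acts faithfully on the separable Hilbert $D$-module
$$V=F_q(a_1)\oplus F_q(b_0).$$
Suppose that a bounded self-adjoint sequence in $M_q$ converges strongly on $V$. By (7), it converges strongly at every $z\ge q$. The limit operators are self-adjoint and satisfy the defining relations of a family. Thus $M_q$ has the closure property required in Lemma 5.1.

Apply that lemma to the sequences $t_n^*t_n\in M_q$, where $w$ and $k$ in (10) range over countable dense sets. We obtain a separable algebra $C_q$ with $GC_q\subseteq C_q$, and a subsequence along which $\|t_nc\|\to0$ for every $c\in C_q$. By density, this convergence extends to all $w$ and $k$. Nondegeneracy on $V$ gives (a) by (7). This proves the Claim.

We now verify (b) and (c) at $q$. We have $\ell(D)C_q\subseteq C_q$, and the first net in (10) gives $C_q\subseteq[\ell(D)C_q]$. This proves (b), and hence (c) for $p=q$.

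Next let $r\in\{a(q),b(q)\}$, and abbreviate $\mathcal W=\mathcal W(r,q)$. The second net in (10) gives $\mathcal WC_q\subseteq[C_r\mathcal WC_q]$. The third gives
$$C_r\mathcal WC_q\subseteq[\mathcal W\mathcal W^*C_r\mathcal WC_q]\subseteq[\mathcal WGC_q]\subseteq[\mathcal WC_q].$$
This proves (c) for $(r,q)$.

Finally, every $p\in\Sigma'$ with $p\le q$ and $p\ne q$ satisfies $p\le r$ for some $r\in\{a(q),b(q)\}$. Indeed, take $r=b(q)$ if $p\in\Lambda_m$, and $r=a(q)$ otherwise. Condition (c) holds for $(p,r)$ because $r\in\Sigma$. Combining it with (c) for $(r,q)$ gives
$$\begin{aligned}
[\mathcal W(p,q)C_q]&=[\mathcal W(p,r)\,C_r\,\mathcal W(r,q)\,C_q]\\
&=[C_p\,\mathcal W(p,r)\,C_r\,\mathcal W(r,q)\,C_q]=[C_p\,\mathcal W(p,q)\,C_q].
\end{aligned}$$
So (a), (b) and (c) hold throughout $\Sigma'$.

### Step 4: the new system

Define
$$J(p,q)=[\mathcal W(p,q)C_q].$$
By (b), $J(p,p)=C_p$. Also by (b), $J(p,q)$ is a Hilbert $C_q$-module with inner product
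$$\langle T,T'\rangle=T^*T'\in[C_q\ell(D)C_q]=C_q.$$
By (c), composition on the left makes it a nondegenerate $C_p$–$C_q$ correspondence.

Composition of families preserves the inner product of $J(p,q)\otimes_{C_q}J(q,r)$. By (c), the closed span of the composites is
$$[\mathcal W(p,q)\,C_q\,\mathcal W(q,r)\,C_r]=[\mathcal W(p,q)\,\mathcal W(q,r)\,C_r]=J(p,r).$$
So composition defines isomorphisms $J(p,q)J(q,r)\to J(p,r)$, and they are associative. Identifying families with their translates by $\tau$, we obtain a periodic system $J$.

For $p\le q$ in $\Sigma$, (7) and (9) give
$$J(p,q)\cong\mathcal K(E_q,E_pH(p,q))\cong E_pH(p,q)E_q^*.$$
Each $E_q$ is a $C_q$–$A_q$ imprimitivity bimodule. So we may take $E=E_{a_0}$ and $E'=E_{b_0}$.

### Step 5: inheritance

Separability is clear from the construction.

Suppose $H$ is full. Then $W(p,q)$ is full over $D$, so
$$[J(p,q)^*J(p,q)]=[C_q\ell(D)C_q]=C_q.$$

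Suppose $H$ is injective and $c\in C_p$ annihilates $J(p,q)$. By (a) and (7), $c_z=0$ for all $z\ge q$. For arbitrary $z\ge p$, choose $z'\in\Sigma$ above both $z$ and $q$. Then $c_z\otimes1_{H(z,z')}=c_{z'}=0$, so $c_z=0$. Hence $c=0$.

Suppose $H$ is proper. Then for every $q\in\Sigma'$, the algebra $C_q$ consists of all families in $M_q$ that are compact at each $z$. Let $c\in C_p$, put $\mathcal W=\mathcal W(p,q)$, and let $(e_\lambda)$ be an approximate unit of $[\mathcal W\mathcal W^*]$. By compactness and (8), $e_\lambda ce_\lambda\to c$ in the norm of $q$-families. Since $\mathcal W^*c\,\mathcal W\subseteq C_q$, the restriction of $c$ lies in
$$[\mathcal WC_q\mathcal W^*]=[J(p,q)J(p,q)^*].$$
So $c$ acts compactly on $J(p,q)$. ∎

**Theorem 6.2.** *Suppose that there is a coherent shift of lag $m$ in which $X,Y,R,S$ are all proper or all separable. Then $X$ and $Y$ are strong shift equivalent with lag $m$. All $P_k,Q_k$ can be chosen to have whichever of the properties injective, proper, full and separable are shared by $X,Y,R,S$.*

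*Proof.* By Proposition 4.2, it suffices to join $H_0$ to $H_m$ for a proper or separable periodic system $H$ on $\Lambda_0\cup\Lambda_m$, using factors that inherit the properties of $H$. We argue by induction on $m$.

For $m=1$, take $P_1=H(a_0,b_0)$ and $Q_1=H(b_0,a_1)$. Multiplication and periodicity give $P_1Q_1\cong H_0$ and $Q_1P_1\cong H_1$.

For $m\ge2$, take $J$ from Theorem 6.1. The case $m=1$ joins $J_0$ to $J_1$ in one step. The restriction of $J$ to $\Lambda_1\cup\Lambda_m$, translated by $(0,-1)$, is a periodic system on $\Lambda_0\cup\Lambda_{m-1}$. So the induction hypothesis joins $J_1$ to $J_m$ in $m-1$ steps.

In the resulting chain from $J_0$ to $J_m$, replace $(P_1,Q_1)$ by $(E^*P_1,\,Q_1E)$ and $(P_m,Q_m)$ by $(P_mE',\,E'^*Q_m)$. This gives a chain of lag $m$ from $H_0$ to $H_m$. The required properties persist, because imprimitivity bimodules are injective, proper and full, and $E,E'$ are separable when $H$ is. ∎

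## 7. Proofs of the main theorems

**Proof of Theorem A.** Aligned shifts and compatible shifts are balanced, by Section 2. By Proposition 3.1, a balanced shift of lag $m$ yields a coherent shift of lag $8m$. A coherent shift has all three properties. ∎

**Proof of Theorem B.** By Proposition 4.3, strong shift equivalence implies all three relations.

Conversely, start with a balanced shift. If $X$ and $Y$ are separable, first make $R$ and $S$ separable by Lemma 2.1(3). Then apply Proposition 3.1. By Lemma 2.1, the two correspondences in the resulting coherent shift have each of the four properties shared by $X$ and $Y$. Theorem 6.2 now applies. ∎

**Proof of Theorem C.** By Proposition 3.3, each of the three conditions at lag $m$ yields a coherent shift of lag $m$. This proves the first assertion.

If $X$ and $Y$ are proper, they are regular, so $R$ and $S$ are proper by Lemma 2.1(2). If they are separable, we may take $R$ and $S$ separable by Lemma 2.1(3). In either case Theorem 6.2 gives a strong shift equivalence of lag $m$. The converse is Proposition 4.3. ∎

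The construction also applies to infinite graphs. Let $\mathsf A$ be a nonnegative integer matrix indexed by $I\times I$. Write $X(\mathsf A)$ for the correspondence over $c_0(I)$ with $\dim\delta_iX(\mathsf A)\delta_j=\mathsf A_{ij}$. Call a matrix *row-finite* if all its row sums are finite.

**Corollary 7.1.** *Let $\mathsf A$ and $\mathsf B$ be row-finite square nonnegative integer matrices with arbitrary index sets. Then $X(\mathsf A)$ and $X(\mathsf B)$ are aligned (equivalently, balanced or compatible) shift equivalent if and only if $\mathsf A$ and $\mathsf B$ are strong shift equivalent through row-finite nonnegative integer matrices. If $\mathsf A$ and $\mathsf B$ have no zero rows or columns, this holds at each fixed lag.*

The unitaries here are arbitrary and need not come from path bijections.

*Proof.* Correspondences between algebras of the form $c_0(I)$ are classified by their dimension matrices, and tensor product corresponds to matrix product. Properness means row-finiteness. Injectivity and fullness mean that there are no zero rows and no zero columns, respectively. The "if" direction is therefore Proposition 4.3.

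For the converse, use the proper chain constructed in the proof of Theorem B or C. If $E$ is a Hilbert module over a C\*-algebra of compact operators on a Hilbert space, then every C\*-subalgebra of $\mathcal K(E)$ is again isomorphic to such an algebra. So by Step 3 of Theorem 6.1 and induction, every coefficient algebra in the chain is an algebra of compact operators. Each is therefore Morita equivalent to some $c_0(I_k)$. Conjugate the chain by these Morita equivalences and pass to dimension matrices. ∎

## References

[BD] B. Bilich and A. Dor-On, *Graded classification of Leavitt path algebras in terms of strong shift equivalence*, arXiv:2609.11834.

[BDR] B. Bilich, A. Dor-On and E. Ruiz, *Shift equivalence relations through the lens of C\*-correspondences*, arXiv:2411.05598.

[CDE] T. M. Carlsen, A. Dor-On and S. Eilers, *Shift equivalences through the lens of Cuntz–Krieger algebras*, arXiv:2011.10320.

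[E] M. Eryüzlü, *Passing C\*-correspondence relations to the Cuntz–Pimsner algebras*, arXiv:2107.10486.

[L] E. C. Lance, *Hilbert C\*-modules*, London Math. Soc. Lecture Note Ser. 210, Cambridge University Press, 1995.

[LE] B. Li and M. Eryüzlü Paulovicks, *Equivalences of C\*-correspondence relations*, arXiv:2611.26288.

[MPT] P. Muhly, D. Pask and M. Tomforde, *Strong shift equivalence of C\*-correspondences*, arXiv:math/0508059.

[N] M. H. A. Newman, *On theories with a combinatorial definition of "equivalence"*, Ann. of Math. 43 (1942), 223–243.

[W] R. F. Williams, *Classification of subshifts of finite type*, Ann. of Math. 98 (1973), 120–153; errata, 99 (1974), 380–381.
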